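\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Message-Passing Algorithms: Sharp Thresholds and Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The splitting algorithm of Ruozzi and Tatikonda is a reweighted form of the min-sum algorithm. They showed that its lower bound converges if the weights around each variable sum to at most one. We prove that, on finite state spaces, the messages themselves converge under this condition, for any order of updates and with damping that depends only on the sizes of the factors. The number of iterations needed to reach accuracy $\epsilon$ is $o(1/\epsilon)$. This rate is optimal, because the algorithm can simulate the subtractive Euclidean algorithm.

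We also determine how far the condition can be relaxed. For pairwise binary models, the damped algorithm converges geometrically whenever the weights sum to at most two, and two is the exact threshold. If either ``pairwise'' or ``binary'' is dropped, the exact threshold is one. Finally, we give a model with $31$ variables on which the tree-reweighted max-product and sum-product algorithms fail to converge for every damping coefficient.
\end{abstract}

\begin{IEEEkeywords}
Graphical models, Maximum a posteriori estimation, Message passing, Damping, Convergence rates
\end{IEEEkeywords}

\section{Introduction}

The min-sum algorithm is exact on trees, but on graphs with cycles it can oscillate or return a suboptimal assignment. Reweighting the messages addresses the second problem. The tree-reweighted max-product algorithm (TRMP) \cite{trmp} and the more general splitting algorithm \cite{RT} can be tuned so that every locally decodable fixed point gives a global minimum. This work concerns the first problem: whether a fixed point is reached, and how quickly.

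Many algorithms, including TRW-S \cite{trws}, MPLP \cite{mplp}, max-sum diffusion \cite{msd}, and the norm-product algorithm \cite{hazan}, are called convergent because they monotonically improve a bound. The convergence theorem of Ruozzi and Tatikonda \cite[Theorem VI.2]{RT} is of this kind, and it makes no claim about the messages or the beliefs. Convergence to a set of locally consistent points is known in considerable generality \cite{trws,ri}. The strongest result known to us is that of Vor\'a\v{c}ek and Werner \cite{VW}. For a class of methods that optimize one scalar coordinate at a time, including max-sum diffusion and max-marginal averaging, they proved that the iterates converge and that accuracy $\epsilon$ is reached in $O(1/\epsilon)$ iterations.

Less is known about synchronous updates. Wainwright, Jaakkola, and Willsky reported that TRMP converges in practice when suitably damped, but had no guarantee on graphs with cycles \cite{trmp}. Globerson and Jaakkola \cite{oriented} found that its sum-product analog, TRBP \cite{trbp}, converged in all of their damped experiments, in line with an argument of Heskes for a related scheme \cite{heskes06}. Sufficient conditions that involve the strength of the potentials appear in \cite{roosta}, and the splitting algorithm for the consensus problem is analyzed in \cite{consensus}. For ordinary belief propagation, minima of the Bethe free energy can be unstable \cite{heskes02}, and a Gaussian model that is unstable for every damping coefficient was found recently \cite{watanabe}. We know of no such example for the tree-reweighted algorithms.

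Let $D(c)$ denote the largest total weight of the factors around a variable. We make three contributions.
\begin{itemize}
\item If $D(c)\le1$, the messages of the splitting algorithm converge to a fixed point (Theorem \ref{thm:conv}). The updates may be sequential, synchronous, or mixed, and the damping coefficient $1/|V|$ of \cite{RT} can be raised to the reciprocal of the largest factor size. The same argument applies to TRW-S and to edge-based MPLP.
\item The iteration count is $o(1/\epsilon)$, and no better bound holds, even on one fixed factor graph (Theorem \ref{thm:slow}). In particular, convergence need not be geometric.
\item The exact threshold on $D(c)$ is two for pairwise binary models (Theorems \ref{thm:binary} and \ref{thm:trmp}). It is one for binary models and one for pairwise models (Theorem \ref{thm:one}). There is a model on which no amount of damping makes TRMP or TRBP converge (Theorem \ref{thm:trmp}).
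\end{itemize}

Section \ref{sec:prev} recalls the splitting algorithm. Sections \ref{sec:conv} and \ref{sec:rate} treat convergence and its rate, Section \ref{sec:bin} treats pairwise binary models, and Section \ref{sec:limits} shows that the thresholds are sharp. The longer proofs are in the appendix.

\section{Previous Work}\label{sec:prev}

In this section, we fix notation and recall what we need from \cite{RT}. A \emph{model} is a factorization
\[
f(x)=\sum_{i\in V}\phi_i(x_i)+\sum_{\alpha\in\mathcal A}\psi_\alpha(x_\alpha),
\]
where $\mathcal A$ is a finite multiset of subsets of a finite set $V$. Throughout, the state spaces are finite and the potentials are real-valued. The model is \emph{pairwise} if every factor has two variables and \emph{binary} if every state space is $\{0,1\}$.

\subsection{The Splitting Algorithm}

Each factor has a weight $c_\alpha>0$. The variable weights $c_i$ of \cite{RT} are equal to one, as they are in TRMP and in \cite[Theorem VI.2]{RT}. Let $\partial i$ be the collection of factors that contain $i$, and put
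\[
D_i=\sum_{\alpha\in\partial i}c_\alpha,\qquad D(c)=\max_i D_i .
\]
A vector of messages $m=(m_{\alpha\to i})$ determines beliefs and residuals
\begin{align*}
b_i(x_i)&=\phi_i(x_i)+\sum_{\alpha\in\partial i}c_\alpha m_{\alpha\to i}(x_i),\\
b_\alpha(x_\alpha)&=\frac{\psi_\alpha(x_\alpha)}{c_\alpha}+\sum_{k\in\alpha}\big[b_k(x_k)-m_{\alpha\to k}(x_k)\big],\\
r_{\alpha,i}(x_i)&=\min_{x_{\alpha\setminus i}}b_\alpha(x_\alpha)-b_i(x_i).
\end{align*}
For every $m$, the beliefs reparameterize the objective function:
\begin{equation}\label{eq:reparam}
f(x)=\sum_i(1-D_i)b_i(x_i)+\sum_\alpha c_\alpha b_\alpha(x_\alpha).
\end{equation}
The undamped update replaces $m_{\alpha\to i}$ by
\begin{equation}\label{eq:full}
m_{\alpha\to i}+r_{\alpha,i}=\min_{x_{\alpha\setminus i}}\Big[\frac{\psi_\alpha}{c_\alpha}+\sum_{k\in\alpha\setminus i}(b_k-m_{\alpha\to k})\Big].
\end{equation}
We study the general iteration
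\begin{equation}\label{eq:iter}
m^{t+1}_{\alpha\to i}=m^t_{\alpha\to i}+\delta_i^t\,r^t_{\alpha,i},\qquad \delta_i^t\in[0,1].
\end{equation}
The \emph{sequential algorithm} \cite[Algorithm 2]{RT} visits the variables cyclically, with $\delta_i^t=1$ at the current variable and $\delta_i^t=0$ elsewhere. One cycle is a \emph{sweep}. The \emph{damped algorithm} \cite[Algorithm 3]{RT} has $\delta_i^t=\delta>0$ for all $i$ and $t$. When $c$ lists the edge appearance probabilities of a random spanning tree, this is damped TRMP. Replacing the minimum in \eqref{eq:full} by $-\log\sum\exp(-\,\cdot\,)$ then gives damped TRBP.

Normalization only shifts messages and beliefs by constants, so we omit it. In our counterexamples, it is the differences between states that fail to converge. Also, any initial vector $m^0$ can be replaced by zero without changing the beliefs, by adding $c_\alpha m^0_{\alpha\to i}$ to $\phi_i$ and subtracting it from $\psi_\alpha$.

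\subsection{Correctness and the Lower Bound}

Call $c$ \emph{conical} if the right-hand side of \eqref{eq:reparam} can be regrouped as a nonnegative combination of the terms $b_i$, $b_\alpha$, and $b_\alpha-b_i$ with $i\in\alpha$. Suppose that $c$ is conical, that each residual is constant, and that each $b_i$ has a unique minimizer $x_i^*$. Then $x^*$ minimizes $f$ \cite[Theorem V.5]{RT}. Clearly $c$ is conical if $D(c)\le1$. For pairwise models $D(c)\le2$ suffices, since
\[
f=\sum_i\Big(1-\frac{D_i}{2}\Big)b_i+\sum_\alpha\sum_{i\in\alpha}\frac{c_\alpha}{2}(b_\alpha-b_i).
\]

If $D(c)\le 1$, minimizing each term of \eqref{eq:reparam} separately gives a lower bound on $f$. This bound never decreases under the sequential algorithm \cite[Theorem VI.2]{RT}, or under the damped algorithm with $\delta=1/|V|$ \cite[Section VI-B]{RT}.

\section{Convergent Algorithms}\label{sec:conv}

The lower bound depends only on the smallest entry of each belief. To control the messages we must follow all of the entries, and it is convenient to do so abstractly.

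\subsection{Exchanges}

\begin{definition}
An \textbf{exchange} $e$ at $y\in\R^N$ consists of disjoint nonempty sets of indices $S_1,\dots,S_k$ and positive weights $w_1,\dots,w_k$ that sum to one. Put $\mu_j=\min_{a\in S_j}y_a$ and $g=\sum_jw_j\mu_j$. The \textbf{shift} $s_e\in\R^N$ equals $g-\mu_j$ on $S_j$ and zero elsewhere. The exchange \textbf{touches} the indices in $\bigcup_jS_j$.
\end{definition}

\begin{lemma}\label{lem:length}
Suppose that $y^{t+1}=y^t+\sum_{e\in E_t}\delta_es_e$, where $E_t$ is a finite set of exchanges at $y^t$ with weights at least $\gamma\in(0,1]$, and $\delta_e\ge0$. Suppose also that, at each step, the coefficients $\delta_e$ of the exchanges touching any one index sum to at most one. Then $\min_ay_a^t$ is nondecreasing. If all entries stay in an interval of length $R$, then
\[
\sum_t\sum_{e\in E_t}\delta_e\|s_e\|_\infty\le C(N,\gamma)\,R .
\]
\end{lemma}
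\begin{IEEEproof}
See Appendix \ref{app:length}.
\end{IEEEproof}

The proof charges each loss of an entry to a gain at a lower rank. This idea is taken from \cite{VW}, and it appeared earlier in the study of consensus \cite{HT}. For one full exchange at a time, the lemma is a modest extension of the argument in \cite{VW}. The new difficulty is that simultaneous exchanges overlap, so one can cancel the gain of another.

\subsection{Convergence of the Messages}

\begin{theorem}\label{thm:conv}
Suppose that $D(c)\le1$ and that $\sum_{i\in\alpha}\delta_i^t\le1$ for all $\alpha$ and $t$. Then, from any initial messages, the iteration \eqref{eq:iter} satisfies $\sum_t\|m^{t+1}-m^t\|_\infty<\infty$. In particular, the messages and the beliefs converge. If $\sum_t\delta_i^t=\infty$ for every $i$, then all residuals vanish at the limit.
\end{theorem}
\begin{IEEEproof}
Let $y$ list the entries of every $b_\alpha$, and of every $b_i$ with $D_i<1$. To each pair $(i,x_i)$ we attach an exchange. For each $\alpha\in\partial i$, it has a set of weight $c_\alpha$ consisting of the entries of $b_\alpha$ that agree with $x_i$; call their minimum $\mu_\alpha$. If $D_i<1$, it also has the set $\{b_i(x_i)\}$, of weight $1-D_i$. Its mean is
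\[
g=b_i(x_i)+\sum_{\alpha\in\partial i}c_\alpha r_{\alpha,i}(x_i).
\]
The update \eqref{eq:iter} changes $b_i(x_i)$ by $\delta_i^t(g-b_i(x_i))$, and it changes $b_i(x_i)-m_{\alpha\to i}(x_i)$ by $\delta_i^t(g-\mu_\alpha)$. Hence $y^t$ evolves as in Lemma \ref{lem:length}, and its entries are bounded below. Each entry appears in \eqref{eq:reparam} with a positive coefficient, so the entries are also bounded above.

The lemma gives $\sum_t\|y^{t+1}-y^t\|_\infty<\infty$ and $\sum_t\delta_i^t|g^t-\mu^t_\alpha|<\infty$. Put $z^t=g^t-b_i^t(x_i)$. If $D_i<1$, the lemma also gives $\sum_t\delta_i^t|z^t|<\infty$. If $D_i=1$, we use $z^{t+1}=(1-\delta_i^t)z^t+g^{t+1}-g^t$ to obtain
\[
\delta_i^t|z^t|\le|z^t|-|z^{t+1}|+\|y^{t+1}-y^t\|_\infty,
\]
and the same conclusion follows. Since $r^t_{\alpha,i}(x_i)=z^t-(g^t-\mu_\alpha^t)$, we have $\sum_t\delta_i^t|r^t_{\alpha,i}(x_i)|<\infty$. This is the first claim. The residuals converge by continuity, and their limits must be zero when $\sum_t\delta^t_i=\infty$.
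\end{IEEEproof}

The theorem covers the sequential algorithm, and the damped algorithm with $\delta\le1/\max_\alpha|\alpha|$. For pairwise models, $\delta=1/2$ works on graphs of any size. As with other coordinate-ascent schemes, the limit need not maximize the lower bound.

\subsection{Relationship to Other Algorithms}

Up to additive constants, TRW-S \cite{trws} maintains a convex combination $f=\sum_T\rho_Tf_T$ of tree-structured functions. Each step picks a node or an edge and adds functions of it to the $f_T$ that contain it, so as to replace their min-marginals by the $\rho$-weighted mean. Edge-based MPLP \cite{mplp} maintains a factorization $f=\sum\theta_i+\sum\theta_{ij}$ over a simple graph. To update $\{i,j\}$, it forms $B=\theta_i+\theta_j+\theta_{ij}$, sets $\theta_i=\frac12\min_{x_j}B$ and $\theta_j=\frac12\min_{x_i}B$, and then sets $\theta_{ij}=B-\theta_i-\theta_j$.

\begin{corollary}
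The functions $f_T$ of TRW-S converge. If every edge is updated infinitely often, the potentials of edge-based MPLP converge to a fixed point.
\end{corollary}
\begin{IEEEproof}
A step of TRW-S is an exchange on the entries $f_T(x)$.

For MPLP, we have $\theta_{ij}\ge0$ once every edge has been updated. Take as entries the numbers $\theta_i(x_i)$ and, for each directed edge, $C_{ij}(x_i,x_j)=\theta_{ij}(x_i,x_j)+\theta_j(x_j)$. An update of $\{i,j\}$ performs, for each $x_i$, the exchange with equal weights between
\[
\{\theta_i(x_i)\}\cup\{C_{ki}(\cdot,x_i):k\ne j\}\quad\text{and}\quad\{C_{ij}(x_i,\cdot)\},
\]
and the symmetric exchange for each $x_j$. Indeed, the minimum of the first set is $\theta_i(x_i)$, and $C_{ij}=B-\theta_i$. These exchanges touch disjoint sets.

In both cases the entries are bounded below by Lemma \ref{lem:length}, and then bounded above because $f$ is fixed. The lemma gives convergence. By continuity, the limit is fixed by every update that occurs infinitely often.
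\end{IEEEproof}

\section{The Rate of Convergence}\label{sec:rate}

In this section, an iteration is one step of the damped algorithm or one sweep of the sequential algorithm. Let $\epsilon_t$ be the largest absolute residual after $t$ iterations, and let $\tau(\epsilon)$ be the first $t$ with $\epsilon_t<\epsilon$.

\begin{corollary}\label{cor:rate}
Under the hypotheses of Theorem \ref{thm:conv}, both algorithms satisfy $\tau(\epsilon)=o(1/\epsilon)$ on every model.
\end{corollary}
\begin{IEEEproof}
The residuals are Lipschitz functions of $m$, and every variable is updated in every iteration. So $\epsilon_t$ is at most a constant times the distance that the messages travel in the next iteration, and $\sum_t\epsilon_t<\infty$. By dominated convergence, $\epsilon\,\tau(\epsilon)\le\sum_t\min(\epsilon_t,\epsilon)\to0$.
\end{IEEEproof}

Since the updates are piecewise affine, one might expect $\tau(\epsilon)=O(\log(1/\epsilon))$. In fact, Corollary \ref{cor:rate} cannot be improved.

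\begin{theorem}\label{thm:slow}
Consider the factor graph with $30$ binary variables and two factors of weight $1/2$, each containing all of the variables. Let $\omega$ be any positive function with $\omega(\epsilon)\to0$ as $\epsilon\to0$. There are potentials for which the sequential algorithm, started from zero, satisfies
\begin{enumerate}
\item $\tau(\epsilon)\ge\omega(\epsilon)/\epsilon$ for arbitrarily small values of $\epsilon$, and
\item $\|b^t-b^\infty\|_\infty\ge\omega(1/t)$ for infinitely many sweeps $t$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:slow}.
\end{IEEEproof}

On this graph each update averages the min-marginals of two subproblems, so the lower bound also applies to the marginal averaging studied in \cite{VW}. The potentials contain one irrational number. The appendix also gives a variant with rational potentials whose convergence is not geometric.

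\section{Pairwise Binary Graphical Models}\label{sec:bin}

For pairwise binary models, the damped algorithm allows larger weights and has a better rate. Write $u_{\alpha\to i}=m_{\alpha\to i}(1)-m_{\alpha\to i}(0)$ and $h_i=\phi_i(1)-\phi_i(0)$. For $\alpha=\{i,j\}$, the undamped update \eqref{eq:full} becomes
\begin{equation}\label{eq:T}
(Tu)_{\alpha\to i}=F_{\alpha,i}\Big(h_j+\sum_{\beta\in\partial j}c_\beta u_{\beta\to j}-u_{\alpha\to j}\Big),
\end{equation}
where
\[
F_{\alpha,i}(z)=\min_{x_j}\Big[\frac{\psi_\alpha(1,x_j)}{c_\alpha}+zx_j\Big]-\min_{x_j}\Big[\frac{\psi_\alpha(0,x_j)}{c_\alpha}+zx_j\Big].
\]
We use the norm $\|u\|^2=\sum_\alpha\sum_{i\in\alpha}c_\alpha u_{\alpha\to i}^2$ and let $\mathcal F$ be the set of fixed points of $T$.

\begin{theorem}\label{thm:binary}
Suppose that the model is pairwise binary, $D(c)\le2$, and $0<\delta<1$. From any initial messages, the iterates $u^t$ of the damped algorithm converge geometrically to a point of $\mathcal F$. Moreover,
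\[
\|Tu^t-u^t\|^2\le\frac{\dist(u^0,\mathcal F)^2}{\delta(1-\delta)(t+1)}.
\]
\end{theorem}
\begin{IEEEproof}
Each $F_{\alpha,i}$ is bounded and continuous, so $\mathcal F\ne\emptyset$ by Brouwer's theorem. Each is also $1$-Lipschitz, being a difference of two nondecreasing $1$-Lipschitz functions. For real numbers $(v_\alpha)_{\alpha\in\partial j}$ and $s=\sum_\alpha c_\alpha v_\alpha$,
\[
\sum_{\alpha\in\partial j}c_\alpha(s-v_\alpha)^2=\sum_{\alpha\in\partial j}c_\alpha v_\alpha^2-(2-D_j)s^2 .
\]
Applying this to the difference of two vectors shows that $T$ is nonexpansive.

The rest is the standard Krasnosel'skii--Mann argument \cite{BC}. For $u^*\in\mathcal F$, expanding the square gives
\begin{equation}\label{eq:KM}
\|u^{t+1}-u^*\|^2\le\|u^t-u^*\|^2-\delta(1-\delta)\|Tu^t-u^t\|^2 .
\end{equation}
The damped map is nonexpansive, so $\|Tu^t-u^t\|$ is nonincreasing. Summing \eqref{eq:KM} proves the stated bound.

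The iterates lie in a closed ball, and $T$ is affine on each of finitely many closed polyhedra that cover it. On a polyhedron that meets $\mathcal F$, Hoffman's error bound for linear systems \cite{hoffman} gives $\dist(u,\mathcal F)\le C\|Tu-u\|$. On the part of any other polyhedron inside the ball, such a bound holds by compactness. By \eqref{eq:KM}, $\dist(u^t,\mathcal F)^2$ therefore shrinks by a factor $1-\delta(1-\delta)/C^2$ at every step. Finally, \eqref{eq:KM} gives $\|u^{t'}-u^t\|\le2\dist(u^t,\mathcal F)$ for all $t'\ge t$.
\end{IEEEproof}

The theorem applies, for example, to a planar grid with $c_\alpha=1/2$ and arbitrary potentials. Since $c$ is conical, the $2$-cover construction of \cite[Section VII-D]{RT} turns the limiting beliefs into an optimal solution of the MAP LP.

\section{The Limits of Damping}\label{sec:limits}

It is natural to hope that enough damping gives convergence for every conical $c$, or at least for TRMP. This is false, even when every graph cover has the same unique solution.

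\begin{theorem}\label{thm:trmp}
There is a pairwise binary model with $31$ variables, with $c$ given by a distribution over spanning trees, that has the following properties.
\begin{enumerate}
\item On every finite cover, the all-zero assignment is the unique minimizer.
\item Let $\delta^t\in[0,1]$ be any sequence with $\sum_t\delta^t=\infty$, and run \eqref{eq:iter} from zero with $\delta_i^t=\delta^t$. Then for some variable $i$, the difference $b^t_i(1)-b^t_i(0)$ is positive infinitely often and negative infinitely often, and it does not converge. The same holds for the sum-product updates.
\end{enumerate}
For every $D>2$, there is also a pairwise binary model with these two properties for which $c$ is conical and $D(c)\le D$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:trmp}.
\end{IEEEproof}

In these examples, the messages form a cycle with negative feedback. We use two ideas from the theory of such cycles: counting sign changes \cite{MPS} and the secant condition for instability \cite{TO}.

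Outside the pairwise binary case, the condition $D(c)\le1$ cannot be relaxed at all.

\begin{theorem}\label{thm:one}
Let $D>1$. In each of the following cases, there are a model, a conical $c$ with $D(c)\le D$, and initial messages for which the beliefs do not converge.
\begin{enumerate}
\item The model is binary, its factor graph is a tree, and the damped algorithm is used. One model works for all $\delta\in(0,1]$.
\item The model is pairwise, and either the sequential algorithm or the damped algorithm with any prescribed $\delta\in(0,1]$ is used.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:tree} and \ref{app:pair}.
\end{IEEEproof}

\section{Conclusion}

Define the threshold of a class of models as the largest $D$ for which some damping coefficient, depending only on $D$ and the largest factor size, guarantees convergence whenever $D(c)\le D$. We have shown that the threshold is two for pairwise binary models, and one for pairwise models, for binary models, and for all models. Under the condition $D(c)\le1$, the optimal iteration bound for the sequential algorithm is $o(1/\epsilon)$.

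The pairwise example in Theorem \ref{thm:one} depends on $\delta$. We do not know whether a single pairwise model with $D(c)\le2$ can defeat every damping coefficient. We have also not tried to optimize the constant in Lemma \ref{lem:length}, which grows very quickly with $N$.

\appendices
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:length}}\label{app:length}

Consider one step $y\to y'$. Number the indices so that $y_1\le\dots\le y_N$, and put $y_{N+1}=\infty$. Let $y'_{(i)}$ be the $i$th smallest entry of $y'$.

For an exchange $e$, let $a_e$ be the first index that it touches. Put $\nu=y_{a_e}$ and $\sigma_e=g-\nu\ge0$, so that $s_e(a_e)=\sigma_e$. For each set $S_j$ we have $\sigma_e\ge\gamma(\mu_j-\nu)$, and the shift on $S_j$ is $\sigma_e-(\mu_j-\nu)$. Therefore
\[
\|s_e\|_\infty\le\sigma_e/\gamma,\qquad s_e(l)\ge-(1-\gamma)(y_l-y_{a_e})\quad\text{if $e$ touches $l$.}
\]
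Put $P_k=\sum_{e:a_e=k}\delta_e\sigma_e$ and $W_k=\gamma^{-1}\sum_{l<k}P_l$. Apply the first bound to the exchanges with $a_e<k$ and the second to the rest. This gives
\begin{equation}\label{eq:onestep}
y'_l\ge y_k-W_k+\gamma(y_l-y_k)\quad(l\ge k),\qquad y'_k\ge y_k-W_k+P_k ,
\end{equation}
where the last inequality holds because exchanges with $a_e>k$ do not touch $k$. Taking $k=1$ shows that the minimum does not decrease.

Fix $j\le N+1$. Let $G_j=\max_{i<j}(y'_{(i)}-y_i)_+$ be the largest gain below rank $j$, with $G_1=0$, and put $H_k=G_j+W_k$. For $k\le i<j$, apply \eqref{eq:onestep} to the $N-i+1$ indices $k,i+1,\dots,N$. We obtain
\[
y_i+G_j\ge y'_{(i)}\ge y_k-W_k+\min\{P_k,\gamma(y_{i+1}-y_k)\}.
\]
Thus $z_i=\min\{P_k,y_i-y_k\}$ satisfies $z_k=0$ and $\gamma z_{i+1}\le z_i+H_k$. With $B=N\gamma^{-N}$, it follows that
\[
\min\{P_k,\,y_j-y_k\}\le BH_k\qquad(k<j).
\]

If $j\le N$, let $k\le j$ be the first index with $y_j-y_k\le BH_k$. If $j=N+1$, let $k=N+1$. For every $l<k$ we have $P_l\le BH_l$, and so $H_{l+1}\le(1+B/\gamma)H_l$. Hence $H_k\le(1+B/\gamma)^{k-1}G_j$. Put $K=(1+B/\gamma)^N$. For $j=N+1$, we conclude that
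\begin{equation}\label{eq:total}
\sum_e\delta_e\|s_e\|_\infty\le W_{N+1}\le KG_{N+1}.
\end{equation}
For $j\le N$, \eqref{eq:onestep} gives
\begin{equation}\label{eq:loss}
y'_{(j)}\ge y'_{(k)}\ge y_k-W_k\ge y_j-(1+B)H_k\ge y_j-KG_j .
\end{equation}

Now let $U_j$ be the sum of the gains at rank $j$ over any finite number of initial steps. The total gain at a rank exceeds the total loss by at most $R$. By \eqref{eq:loss}, $U_j\le R+K\sum_{i<j}U_i$, and induction gives $K\sum_jU_j\le(1+K)^NR$. Summing \eqref{eq:total} proves the lemma with $C=(1+K)^N$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:slow}}\label{app:slow}

Call the two factors $\alpha$ and $\beta$, and take $\phi=0$. The initial beliefs $b_\alpha=2\psi_\alpha$ and $b_\beta=2\psi_\beta$ can be chosen freely. By the proof of Theorem \ref{thm:conv}, updating variable $j$ acts separately for each value of $x_j$. It shifts the corresponding slices of $b_\alpha$ and $b_\beta$ by opposite amounts, so that their minima agree.

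\emph{Moves.} Take finitely many \emph{registers}, divided into a left side and a right side. A \emph{move} selects a nonempty set of registers on each side and shifts the two sets by opposite amounts, so that their minima agree. Given a list of $n$ moves, give each register the address $x\in\{0,1\}^n$ that records the moves in which it takes part. Suppose that the addresses on each side are distinct and nonzero.

Store the left registers in $b_\alpha$ and the right registers in $b_\beta$, at their addresses. Set $b_\alpha(0)=b_\beta(0)=-30$, and set all other entries to $30$. Suppose that the registers start in $[0,1]$ and that, when the list is repeated forever, the absolute shifts sum to at most $10$. Then the minimum of every slice $x_j=1$ is always attained at a register, and the slices $x_j=0$ always have minimum $-30$ and never move. So each sweep executes the list once.

\emph{Transfers.} Each side has two registers $o,o'$, and all four hold a common value, the \emph{floor}. The \emph{content} of a register is its value minus the floor. Suppose that all contents are nonnegative. Let $A$ and $B$ be nonempty sets of non-floor registers on opposite sides, and let $\mu$ be the least content in $A$. With $o$ taken from the side of $B$, perform three moves:
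\[
\begin{array}{llll}
\text{side of }A&\text{shift}&\text{side of }B&\text{shift}\\\hline
A&-\mu/2&B\cup\{o\}&+\mu/2\\
A&-\mu/4&\text{all but }o&+\mu/4\\
\text{all but }A&+\mu/4&\{o\}&-\mu/4
\end{array}
\]
Relative to the old floor, the pairs of minima are $(\mu,0)$, $(\mu/2,0)$, and $(0,\mu/2)$, which gives these shifts. The floor rises by $\mu/4$. Each content in $A$ falls by $\mu$, each content in $B$ rises by $\mu/2$, and the others are unchanged. We write this transfer as $A\to B$. Its three absolute shifts sum to $\mu$.

\emph{The program.} Take left registers $P,Q$ with contents $1$ and $\theta\in(0,1)$, and right registers $R_1,\dots,R_4,S_1,\dots,S_4$ with content zero. Perform the ten transfers
\begin{gather*}
\{P,Q\}\to\{R_1,\dots,R_4\},\qquad \{Q\}\to\{S_1,\dots,S_4\},\\
\{S_k\}\to\{P\}\quad(k=1,\dots,4),\qquad \{R_k\}\to\{Q\}\quad(k=1,\dots,4).
\end{gather*}
There are $30$ moves. Every register takes part in one of them, and the first moves of the transfers separate the registers on each side. One sweep returns the right contents to zero and maps
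\[
(P,Q)\mapsto\big(|P-Q|,\ \min(P,Q)\big).
\]
Its absolute shifts sum to $3Q$. The sum $P+Q$ falls by the new value of $Q$, so $\sum_{t\ge0}Q_t\le1+2\theta<3$. The total shift is therefore less than $10$, as required.

\emph{The rate.} Let $\theta$ have the continued fraction $[0;a_1,a_2,\dots]$ with all $a_k\ge2$. Define remainders by $z_0=1$, $z_1=\theta$, and $z_{k-1}=a_kz_k+z_{k+1}$. With $t_k=a_1+\dots+a_k$,
\[
(P_t,Q_t)=(z_{k-1}-jz_k,\ z_k)\qquad\text{for }t=t_{k-1}+j,\quad 1\le j\le a_k .
\]
Note that $z_k\le1/a_k$ and that $z_{k-1}\ge\pi_k:=\prod_{l<k}(a_l+1)^{-1}$.

After $t$ sweeps, $r_{\alpha,1}(1)-r_{\beta,1}(1)=\min(P_t,Q_t)=Q_{t+1}$. So $\epsilon_t\ge z_k/2$ for all $t<t_k$. For $\epsilon=z_k/2$, this gives
\[
\tau(\epsilon)\ge a_k\ge \frac{z_{k-1}}{2z_k}\ge\frac{\pi_k}{4\epsilon}.
\]
At $t=t_{k-1}+\lfloor a_k/2\rfloor$ we have $P_t\ge\pi_k/2$. Since $P_t$ is a difference of two entries of $b_\alpha$ and tends to zero, $\|b^t-b^\infty\|_\infty\ge\pi_k/4$. The number $\pi_k$ depends only on $a_1,\dots,a_{k-1}$, so we can choose $a_k$ large enough that $\omega\le\pi_k/4$ on $(0,3/a_k]$. Both claims follow. \hfill\IEEEQED

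\emph{A rational variant.} Take left registers $(P,Q,P',Q')$ with contents $(1,1,0,0)$. Perform
\begin{gather*}
\{P,Q\}\to\{R_1,\dots,R_4\},\qquad\{Q\}\to\{S_1\},\qquad\{S_1\}\to\{Q'\},\\
\{R_k\}\to\{Q,P'\}\quad(k=1,2),\qquad\{R_k\}\to\{Q\}\quad(k=3,4),
\end{gather*}
and then the same transfers with $(P,Q)$ and $(P',Q')$ interchanged. With $\mu=\min(P,Q)$, the first half produces $(P-\mu,\ \mu,\ P'+\mu/2,\ Q'+(Q-\mu)/4)$. The two pairs are thus active in alternate phases. Phase $k\ge0$ starts from the pair $(2^{-k},4^{-k})$ and lasts $2^k+1$ executions, each with total shift at most $3\cdot4^{-k}$. The shifts sum to at most $10$, and $\limsup_t t\,\|b^t-b^\infty\|_\infty>0$.

\subsection{Proof of Theorem \ref{thm:trmp}}\label{app:trmp}

\emph{The models.} Fix positive integers $q>p$, $\ell\ge2$, and $L\ge2$. Take layers of variables $V_0,\dots,V_L$, with $|V_0|=p$ and $|V_1|=\dots=|V_{L-1}|=q$. Join $V_0$ to $V_1$ by a complete bipartite graph with weights $1/p$. Join consecutive layers among $V_1,\dots,V_{L-1}$ by perfect matchings with weights $1$. Give each vertex of $V_{L-1}$ its own $\ell$ leaves in $V_L$, with weights $1/\ell$.

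Then $D(c)=\max(q/p,2)$. The vector $c$ is conical, because
\[
f=\sum_{i\in V_0}b_i+\sum_{(i,j)}c_{ij}(b_{ij}-b_i)+\Big(1-\frac1\ell\Big)\sum_{i\in V_L}b_i,
\]
where each edge $(i,j)$ is directed away from $V_0$. Let $\psi_{ij}=c_{ij}J\cdot\mathbf 1[x_i\ne x_j]$, let $\phi_i(x_i)=hx_i$ on $V_0$, and let $\phi_i=0$ elsewhere, with $J,h>0$. In any finite cover, every vertex is connected to a copy of a vertex of $V_0$. This proves the first property.

All of the functions $F_{\alpha,i}$ in \eqref{eq:T} equal $S(z)=\max(-J,\min(J,z))$. For the sum-product updates they equal $S(z)=2\operatorname{artanh}(\tanh(J/2)\tanh(z/2))$. In both cases $S$ is odd, bounded, nondecreasing, $1$-Lipschitz, and smooth near zero. Its slope $s=S'(0)$ is $1$ or $\tanh(J/2)$, respectively.

By symmetry, a message depends only on the layers that it joins and on its direction. Put $n=2L$. Let $u_1,\dots,u_L$ be the message differences from $V_0$ out to $V_L$. Let $u_{L+1},\dots,u_n$ be the negatives of those from $V_L$ back to $V_0$. The undamped update is
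\begin{equation}\label{eq:ring}
u_1\leftarrow S(h-a_1u_n),\qquad u_k\leftarrow S(a_ku_{k-1})\quad(2\le k\le n),
\end{equation}
where $a_1=q/p-1$, $a_{L+1}=1-1/\ell$, and all other $a_k$ equal one. The belief difference on $V_0$ is $d=h-(1+a_1)u_n$. Put $g=(a_1\cdots a_n)^{1/n}$. We will prove the second property for all small $h$, provided that
\begin{equation}\label{eq:secant}
\kappa:=sg\cos(\pi/n)-1>0 .
\end{equation}

\emph{An invariant cone.} By the intermediate value theorem, applied to the argument of $S$ in the first equation, \eqref{eq:ring} has a fixed point $u^*>0$ at which all arguments of $S$ lie in $(0,h]$. Take $h$ so small that $S'>0$ on $[-2h,2h]$. Define
\[
y_k=\frac{g^k}{a_1\cdots a_k}(u_k^*-u_k)\quad(1\le k\le n),\qquad y_{k+n}=-y_k .
\]
Then, for every integer $k$,
\begin{equation}\label{eq:y}
y_k^{t+1}=(1-\delta^t)y^t_k+\delta^tg\,s_k^t\,y^t_{k-1},
\end{equation}
where $s^t_k>0$ is the secant slope of $S$ between the current argument and the one at $u^*$ (the derivative, if they coincide).

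Let $\mathcal K$ be the set of nonzero such sequences $y$ that have $n$ consecutive nonnegative terms. Since $u^0=0$, we have $y^0\in\mathcal K$. Suppose that $y^t_j,\dots,y^t_{j+n-1}\ge0$, not all zero. By \eqref{eq:y}, $y^{t+1}_{j+1},\dots,y^{t+1}_{j+n-1}\ge0$. One of $y^{t+1}_j$ and $y^{t+1}_{j+n}=-y^{t+1}_j$ is also nonnegative. If $0<\delta^t<1$, the $n-1$ middle terms cannot all vanish. If $\delta^t\in\{0,1\}$, it is immediate that $y^{t+1}\neq0$. Hence $y^t\in\mathcal K$ for all $t$.

Put $\xi=e^{\mathrm i\pi/n}$ and $Z=\sum_{k=1}^ny_k\xi^k$. The summand has period $n$, so we may sum over the nonnegative window. Its terms lie in a sector of angle $\pi-\pi/n$, and therefore
\[
|Z|\ge\sin\Big(\frac{\pi}{2n}\Big)\sum_{k=1}^n|y_k|>0\qquad\text{on }\mathcal K .
\]
By \eqref{eq:y},
\[
Z^{t+1}=(1-\delta^t+\delta^tsg\xi)Z^t+\delta^tg\sum_{k=1}^n(s^t_k-s)y^t_{k-1}\xi^k .
\]
The first coefficient has real part $1+\delta^t\kappa$. Choose $h$ so small that $g|S'-s|\le\frac\kappa2\sin\frac{\pi}{2n}$ on $[-2h,2h]$. Whenever all arguments of $S$ lie in this interval, $|Z^{t+1}|\ge(1+\delta^t\kappa/2)|Z^t|$. The messages are bounded and $\sum_t\delta^t=\infty$, so the arguments cannot eventually remain in $[-2h,2h]$.

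\emph{Oscillation.} Since $\sum_t\delta^t=\infty$, the lower and upper limits of each $u^t_k$ lie between those of its right-hand side in \eqref{eq:ring}. Put $h'=h/(1+a_1)$.

If $d^t\le0$ eventually, then $u_n^t\ge h'$ and $h-a_1u_n^t\le h'$. Following the cycle gives $\limsup u_n^t\le(1-1/\ell)h'$, a contradiction.

If $d^t\ge0$ eventually, then $h-a_1u^t_n\ge h'$, and so $\liminf u^t_k\ge0$ for all $k$. Following the cycle a second time gives $\limsup u_k^t\le h$ for all $k$. The arguments of $S$ then eventually remain in $[-2h,2h]$, again a contradiction.

So $d^t$ takes both signs infinitely often, and its only possible limit is zero. In that case $u^t_n\to h'$, and the first contradiction applies.

\emph{The parameters.} Given $D>2$, take $q=2p+1$ with $2+1/p\le D$, and take $\ell=p+2$. Then $g^n=(1+1/p)(1-1/\ell)>1$. Since $\cos^n(\pi/n)\to1$, condition \eqref{eq:secant} holds once $L$, and then $J$, is large enough.

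For the spanning tree example, take $p=1$, $q=10$, $\ell=L=2$, and $J=5$. There are $31$ variables, and $(sg\cos\frac\pi4)^4=\frac98s^4>1$ because $s>0.98$. Join each pair of sibling leaves by an edge of weight one and potential zero. These edges carry constant messages and change nothing above. The graph now consists of ten triangles, each attached to a central vertex by a bridge. Delete from each triangle one of its two edges of weight $1/2$, uniformly at random. The result is a spanning tree with edge appearance probabilities $c$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:one}, Part 1}\label{app:tree}

Choose $\eta\in(0,1)$ with $1+\eta\le D$, and put $\rho=1-\eta$. Choose $k$ so that $A=(k-1)\eta$ satisfies $A\rho>27$. The variables are $v_1,\dots,v_k,w_1,\dots,w_k$, and $\phi=0$. The factor $\alpha=\{v_1,\dots,v_k\}$ has weight one, and its potential is $0$ if its variables agree and $k$ otherwise. Each factor $e_j=\{v_j,w_j\}$ has weight $\eta$, and its potential is $0$ if its variables agree and $\eta$ otherwise. The factor graph is a tree, and $f=b_\alpha+\sum_j[\eta(b_{e_j}-b_{v_j})+\rho b_{w_j}]$ is a conical combination.

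Consider messages that do not depend on $j$, and let $x=(u_{\alpha\to v_j},-u_{e_j\to w_j},-u_{e_j\to v_j})$. Start from $x^0=(1,-1,0)$. The bounds $|x_2|,|x_3|\le1$ are preserved, so the minimum in \eqref{eq:full} for $\alpha$ is always attained with all variables equal. Writing $\clip(z)=\max(-1,\min(1,z))$, one step is
\begin{equation}\label{eq:three}
x'=(1-\delta)x-\delta\big(Ax_3,\ \clip(x_1+\rho x_3),\ \rho x_2\big).
\end{equation}
A fixed point satisfies $x_2=-\clip((A-\rho)\rho x_2)$, so it is zero. Near zero the map is $M=(1-\delta)I-\delta P$, where $P$ is nonnegative and irreducible with characteristic polynomial $\lambda^3-\rho^2\lambda-A\rho$. Its Perron root $\lambda_0$ exceeds $3$, and its other two roots are nonreal with real part $-\lambda_0/2$. The corresponding two eigenvalues of $M$ have real part greater than one.

Suppose that the beliefs converge. The belief difference at $w_j$ is $-\eta x_2$, so $x_2^t$ converges, and then $x_3^t$ and $x_1^t$ converge by \eqref{eq:three}. Thus $x^t\to0$, and $x^t$ must eventually lie on the line spanned by the positive Perron vector.

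Suppose first that $\delta>1/2$. The remaining eigenvalue $1-\delta-\delta\lambda_0$ is less than $-1$, so $x^t=0$ eventually. But $x'=0$ implies $|\clip(x_1+\rho x_3)|=(1-\delta)|x_2|/\delta<1$. Then $Mx=0$, and so $x=0$. Going backward gives $x^0=0$, a contradiction.

Now suppose that $\delta\le1/2$, and let $O=\{x\ge0\}\cup\{x\le0\}$. We claim that $x'\in O$ implies $x\in O$. Since the map is odd, we may assume that $x'\ge0$. If $x_3\ge0$, the first two coordinates of \eqref{eq:three} give $x_1\ge0$ and then $x_2\ge0$. If $x_3<0$, the third coordinate gives $x_2\le x_3/\rho<0$. In this case $x_1>0$ is impossible, because the second coordinate would give $x_2\ge\rho x_3>x_3/\rho$. This proves the claim. The Perron line lies in $O$ and $x^0$ does not, a contradiction. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:one}, Part 2}\label{app:pair}

We may assume that $D$ is rational and less than two, so that $c$ will be conical. Fix $\delta\in(0,1]$. We first choose a periodic trajectory and then choose potentials that produce it.

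\emph{Port models.} A port model has finitely many nodes. Each node $v$ has a constant $\phi_v$ and a finite set of ports, whose weights $w_p$ are positive rationals with sum $D$. Every pair of ports has a real cost $\psi(p,q)=\psi(q,p)$. Each port carries a scalar message $m_p$. For a port $p$ of $v$, put
\[
b_v=\phi_v+\sum_{q\text{ of }v}w_qm_q,\qquad n_p=b_v-m_p .
\]
One step replaces each $m_p$ by $(1-\delta)m_p+\delta\min_q[\psi(p,q)+n_q]$.

Every port model is realized by a pairwise model. Let $k$ be a common denominator of the weights, and take two variables joined by $kD$ parallel factors of weight $1/k$. A state of either variable is a pair $(v,\pi)$, where $\pi$ maps the factors to the ports of $v$ and uses each port $p$ exactly $kw_p$ times. Define
\[
\phi(v,\pi)=\phi_v,\qquad \psi_\alpha\big((v,\pi),(v',\pi')\big)=\tfrac1k\psi\big(\pi(\alpha),\pi'(\alpha)\big),\qquad m_{\alpha\to i}(v,\pi)=m_{\pi(\alpha)} .
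\]
For each $\alpha$, every port occurs as $\pi'(\alpha)$ in some state. So \eqref{eq:full} reduces to the port update, and the damped algorithm follows the port model exactly. (Parallel factors can be avoided by passing to a complete bipartite cover.)

For a sequence $z$, write $\Delta z(t)=(z(t+1)-z(t))/\delta$ and $\Lambda=1+\Delta$. On periodic sequences, $\Lambda^{-1}z(t)=\sum_{j\ge0}\delta(1-\delta)^jz(t-1-j)$ is an average of translates of $z$. Periodic messages form a trajectory if and only if
\begin{equation}\label{eq:port}
\Lambda m_p=\min_q\,[\psi(p,q)+n_q]\qquad\text{for every port }p .
\end{equation}
We specify costs only for certain \emph{linked} pairs. All other costs are taken so large that they never attain the minimum.

We use two devices. The first is a ground node with $\phi=0$. It has a port $*$ of weight one with constant message $-M$, and a second port with message zero, so $n_*=0$. A port is \emph{grounded} if it is linked to $*$ at cost zero, which adds the term $0$ to its minimum. The second port of the ground node is grounded and has $n=-M$, so \eqref{eq:port} holds at $*$ when $M$ is large. Any unused weight at another node goes to a grounded port with message zero.

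The second device is a link that acts in one direction. Call $u_p=n_p+\Lambda m_p=b_v+\Delta m_p$ the \emph{level} of $p$. Then
\begin{equation}\label{eq:oneway}
u_p\ge u_q\ \text{ and }\ \psi(p,q)+n_q\ge\Lambda m_p\quad\Longrightarrow\quad\psi(p,q)+n_p\ge\Lambda m_q .
\end{equation}
Such a link does not disturb \eqref{eq:port} at $q$.

\emph{A sequence that undershoots.} Fix a rational $A\in(1,D)$, and put
\[
E(y)=\Delta^2y+2\Delta y+A\min(y,1)=(\Lambda^2-1)y+A\min(y,1).
\]
For $\theta\in(1-A\delta/2,1)$, let $y_0(t)=\theta-A\delta t/2$ for $t\le1$, and continue $y_0$ by requiring $(\Lambda^2+A-1)y_0(t)=0$ for $t\ge0$. For $t\ge0$, the pair $(y_0,\Lambda y_0)$ evolves by the matrix with rows $(1-\delta,\delta)$ and $(-\delta(A-1),1-\delta)$. This matrix does not increase the maximum norm, so $|y_0(t)|\le1$ for $t\ge0$. Also $y_0(t)>1$ for $t<0$. Hence $E(y_0)=0$ at all times.

The characteristic roots are $1-\delta\pm\mathrm i\delta\sqrt{A-1}$. They are nonreal, because $A>1$, and they have modulus less than one. So $y_0$ tends to zero and takes negative values. The initial conditions for different $\theta$ span $\R^2$, and distinct powers of a root are distinct. It follows that, for all but countably many $\theta$, the values $y_0(t)$ with $t\ge0$ are distinct. Fix such a $\theta$. There are then a time $t_0$ and a number $\ell<0$ with
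\[
y_0(t_0)<\ell\le y_0(t)\qquad(t\ne t_0).
\]

Let $\chi$ be smooth and nondecreasing, zero exactly on $(-\infty,-1]$, and one on $[-1/2,\infty)$. For a large integer $N$, put $y(t)=\chi(t/N)y_0(t)$ for $-2N\le t<N$, and extend $y$ with period $3N$. Below, $o(1)$ is uniform in $t$ as $N\to\infty$. We claim that
\begin{equation}\label{eq:E}
E(y)\ge-o(1),\qquad\Delta E(y)=o(1).
\end{equation}
For $-N/2\le t<N$, $E(y)$ is zero or exponentially small. For $-2N\le t\le-N/4$, we have $y\ge0$, $\Delta y\ge-A/2$, and $\Delta^2y=O(1/N)$. If $y(t)<1$ or $y(t+1)<1$ in this range, then $\chi(t/N)=o(1)$. This forces $t/N\le-1+o(1)$, and hence $\Delta y(t)=o(1)$. These facts prove \eqref{eq:E}.

\emph{The nodes.} A \emph{source} with data $(b,z)$ is a node with $\phi=0$, a light port of weight $w$ with message $z$, and a heavy port of weight one with message $b-wz$. Its belief is $b$. The data of the sources below do not depend on $w$. We choose the rational $w\in(0,D-1)$ after $N$, so small that $wz=o(1)$ for all of them. The model contains all $3N$ time translates of the following nodes.

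\begin{enumerate}
\item Node $Y$ has $\phi=0$, a port of weight $A$ with message $y/A$, and a second port with message zero. Its belief is $y$.

\item There are two sources, with data $(1,y/A)$ and $(s,z)$, where
\[
z=\Lambda^{-1}\big(\min(y,1)-y/A\big),\qquad s=z+\Lambda y/A=\Lambda^{-1}E(y)/A .
\]
Link the light port of the second source, at cost zero, to the light port of the first and to the first port of $Y$. At these three ports, \eqref{eq:port} reads $\Lambda y/A=s-z$ and $\Lambda z=\min(y,1)-y/A$, so it holds.

\item Node $Z$ has $\phi=\ell$ and two grounded ports. Its input port has weight one and message $\zeta=\Lambda^{-1}\min(0,y-\ell)$, and it is linked to the second port of $Y$ at cost $-\ell$. Its output port has message zero. The input port has $n=\ell$, so \eqref{eq:port} holds at these three ports.

\item Let $p$ be the heavy port of either source in item 2. By \eqref{eq:E}, $\Delta m_p=o(1)$ and $u_p\ge-o(1)$. Add two sources with data $(\ell/2+\Delta m_p,\ \ell/2-m_p)$ and $(\ell/2-\Delta m_p,\ m_p)$, and call their light ports $q$ and $q'$. Then
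\[
n_q=\Lambda m_p=\Lambda m_{q'},\qquad n_{q'}=\Lambda m_q,\qquad u_q=\ell/2\le u_p .
\]
Link $q$ to both $q'$ and $p$ at cost zero. By \eqref{eq:oneway}, equation \eqref{eq:port} holds at $p$, $q$, and $q'$.
\end{enumerate}

It remains to satisfy \eqref{eq:port} at each heavy port $p$ created in item 4. For such a port, $\Lambda m_p$ and $u_p$ are both $\ell/2+o(1)$. The output port $o$ of $Z$ has $n_o=u_o=\ell+\zeta\le\ell$. The sequence $\min(0,y-\ell)$ is nonzero at just one time in each period. By the formula for $\Lambda^{-1}$, the sequence $n_o$ therefore has one minimum in each period, and its other values exceed that minimum by at least $\gamma=\delta^2(\ell-y_0(t_0))$. This number does not depend on $N$. For large $N$, we thus have $u_p\ge\ell$, and the oscillation of $\Lambda m_p$ is at most $\gamma$.

For each $t'$ modulo $3N$, link $p$ to the translate $o$ for which $n_o$ is minimal at $t'$, at cost $\Lambda m_p(t')-n_o(t')$. Then $\psi(p,o)+n_o\ge\Lambda m_p$ at all times, with equality at $t'$. So \eqref{eq:port} holds at $p$, and by \eqref{eq:oneway} it still holds at $o$.

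We have constructed a periodic trajectory on which the belief of the ground node is constant and the belief $y$ of node $Y$ is not. This proves the claim for the damped algorithm. For the sequential algorithm, take $\delta=1$. Initialize the messages with their values at time $t_0$, and update the two variables in turn. Each update performs one step of the port model. After $j$ sweeps, the belief of $Y$ at the second variable is $y(t_0+2j)$, which does not converge. \hfill\IEEEQED

\end{document}
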